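\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathds{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\mathsf d}
\newcommand{\Tg}{T_{\mathrm{gr}}}
\newcommand{\TL}{T_{\mathrm{Lip}}}

\title{Local Eventual Regularization of Fractional Mean Curvature Flow, with Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an open set lie within vertical distance $R$ of an $L$-Lipschitz subgraph in a ball, and be arbitrary outside that ball. We prove that fractional mean curvature flow turns it into an $(L+\eta)$-Lipschitz subgraph in the half ball, after a time of order
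$R^{1+s}\big[\frac{1+L}{s(1-s)}+\frac1s\big(\frac{1+L}{\eta}\big)^{1+s}\big]$.
This localizes a theorem of Cameron and lowers its factor $(1+L)^{d+s}$ to the optimal $(1+L)^{1+s}$. The second term is sharp in all of its parameters, and the first is sharp in $s$. An example built on the helicoid shows that the first term cannot in general be made independent of $L$.
\end{abstract}

\section{Introduction}

Fix $d\geq 2$ and $s\in(0,1)$, and put $\sigma=s(1-s)$ and $K(P)=|P|^{-d-s}$. The $s$-fractional perimeter of $E\subseteq\R^d$, introduced in \cite{CRS}, is
\[
P_s(E)=2\sigma\int_E\int_{\R^d\setminus E}K(X-Y)\,dX\,dY .
\]
Up to a constant factor, its first variation is the $s$-fractional mean curvature
\begin{equation}
H_s(X,E)=-\sigma\,P.V.\int_{\R^d}\1^\pm_E(X+P)K(P)\,dP,\qquad \1_E^\pm=\1_E-\1_{\R^d\setminus E}.
\end{equation}
This paper concerns the flow
\begin{equation}\label{e:flow}
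\partial_tX=-H_s(X,E_t)\,\nu(X),\qquad X\in\partial E_t,
\end{equation}
where $\nu$ is the outer normal. Time scales like length to the power $1+s$. Since singularities can form, $E_t$ will always denote the minimal viscosity supersolution starting from an open set $E_0$. That is, $E_t=\{U(t,\cdot)<0\}$, where $U$ solves the level set equation and $E_0=\{U(0,\cdot)<0\}$ (see the appendix).

Write points as $X=(x,x_d)$. Our hypothesis is that, for some $L$-Lipschitz $u_0:\R^{d-1}\to\R$, some $R\geq0$ and some $\rho\in(0,\infty]$,
\begin{equation}\label{e:hyp}
\Big\{x_d<u_0(x)-\frac R2\Big\}\cap B_\rho\ \subseteq\ E_0\cap B_\rho\ \subseteq\ \Big\{x_d<u_0(x)+\frac R2\Big\}.
\end{equation}
Cameron \cite{Cam} proved that if \eqref{e:hyp} holds with $\rho=\infty$, then $E_t$ is a $(1+L)$-Lipschitz subgraph for
\begin{equation}\label{e:cameron}
t\geq C(d)\,\frac{(1+L)^{d+s}}{s^2(1-s)}\,R^{1+s}.
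\end{equation}
We remove the assumption $\rho=\infty$, shorten the time, and bring the slope arbitrarily close to $L$.

\begin{theorem}\label{t:main}
Let $L\geq0$ and $0<\eta\leq1+L$, and for a suitable dimensional constant $C(d)$ let
\begin{equation}\label{e:T}
T=C(d)\left(\frac{1+L}{s(1-s)}+\frac1s\Big(\frac{1+L}{\eta}\Big)^{1+s}\right).
\end{equation}
There is $c_*=c_*(d,s,L,\eta)>0$ with the following property. If the open set $E_0$ satisfies \eqref{e:hyp}, then for every $t>0$ with
\[
TR^{1+s}\leq t\leq c_*\rho^{1+s}
\]
there is an $(L+\eta)$-Lipschitz function $u$ such that $E_t\cap B_{\rho/2}=\{x_d<u(x)\}\cap B_{\rho/2}$.
\end{theorem}

Nothing is assumed about $E_0$ outside $B_\rho$. Inside $B_\rho$ there is no assumption on the perimeter, the density or the number of sheets. For $u_0\equiv0$ the theorem is a local $\epsilon$-regularity statement: if $E_0$ is $\epsilon$-flat in $B_1$, then $E_t$ is an $\eta$-Lipschitz subgraph in $B_{1/2}$ for $T(2\epsilon)^{1+s}\leq t\leq c_*$. For $R=0$ it is a pseudolocality theorem. It also gives a decay rate for the slope, and it allows unbounded distance from the graph.

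\begin{corollary}\label{c:main}
1). If \eqref{e:hyp} holds with $\rho=\infty$ and $R>0$, and $t\geq C(d)\frac{1+L}{s(1-s)}R^{1+s}$, then $E_t$ is a subgraph with Lipschitz constant at most
\[
L+C(d)\,\frac{(1+L)R}{(st)^{1/(1+s)}}.
\]
2). If \eqref{e:hyp} holds for every finite $\rho$ with $R=o(\rho)$ as $\rho\to\infty$, then for all $\eta,M>0$ and all large $t$, the set $E_t$ is an $(L+\eta)$-Lipschitz subgraph in the ball of radius $Mt^{1/(1+s)}$.
\end{corollary}

To discuss optimality, let $\TL(d,s,L,\eta)$ be the infimum of all $T$ such that $E_t$ is an $(L+\eta)$-Lipschitz subgraph for $t\geq TR^{1+s}$, whenever \eqref{e:hyp} holds with $\rho=\infty$ and $R>0$. Define $\Tg(d,s,L)$ in the same way, asking only that $E_t$ be a subgraph, that is, $E_t-he_d\subseteq E_t$ for all $h>0$.

\begin{theorem}\label{t:lower}
For $L\geq0$ and $0<\eta\leq1+L$,
\[
\TL\geq \Tg\geq\frac{c(d)}{s(1-s)}\qquad\text{and}\qquad \TL\geq\frac{c(d)}{s}\Big(\frac{1+L}{\eta}\Big)^{1+s}.
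\]
\end{theorem}

So the slope bound in Corollary \ref{c:main} is sharp up to a dimensional constant. In the case $\eta=1$ of \cite{Cam}, the optimal time has order $(1+L)^{1+s}$ for fixed $s$, and order $1/(s(1-s))$ for fixed $L$. Moreover
\[
\TL(d,s,L,1)\asymp_d\frac1{s(1-s)}+\frac{(1+L)^{1+s}}{s}
\]
whenever $s\leq\frac12$, or $L\leq1$, or $L\geq\frac1{1-s}$.

The only difference between \eqref{e:T} and the lower bound is the factor $1+L$ in the first term. It is natural to guess that this factor can be deleted, so that the time needed to become a subgraph would not depend on $L$. Our last result shows that this is false.

\begin{theorem}\label{t:helicoid}
There is $s_0<1$ such that for $d\geq4$ and $s\in(s_0,1)$, we have $\Tg(d,s,L)\to\infty$ as $L\to\infty$.
\end{theorem}

\begin{remark}(What is not proved)
We do not determine the growth of $\Tg$ in $L$, which is at most linear. We do not know whether $\Tg$ is bounded in $L$ when $d\leq3$ or $s\leq s_0$. For $\eta=1$, our two bounds on $\TL$ differ by an unbounded factor in the range $1\ll L\ll\frac1{1-s}$. We also do not treat regularity beyond Lipschitz; for entire graphs see \cite{CN,CHN}.
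\end{remark}

\subsection{Background}

The flow \eqref{e:flow} arises as a limit of nonlocal threshold dynamics \cite{CS}. Its level set theory is due to Imbert \cite{Imb} and was extended in \cite{CMP}. Even planar solutions can pinch \cite{CSiV} or fatten \cite{CDNV}.

The closest result to ours is \cite{Cam}. The later work on graphs that we know of starts from data that are already entire graphs. Cesaroni and Novaga \cite{CN} study regularity and long time behavior for Lipschitz graphs, and well-posedness and smoothing are treated in \cite{AFW,MW,CHN}. In the stationary setting, flat boundaries are regular for minimizers \cite{CRS}, and there are recent regularity theorems for almost minimizers \cite{DSVV} and for stationary sets \cite{WW}. We are not aware of an earlier local regularity theorem for weak solutions of \eqref{e:flow}.

For classical mean curvature flow, local results of this kind need a hypothesis that excludes several sheets, as in \cite{Lah}. Parallel planes do not interact in that flow. As noted in \cite{Cam}, this forces the waiting time to blow up as $s\to1$.

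\subsection{Argument Outline}

We keep the framework of \cite{Cam}, which builds on \cite{KNV,Kis}. A set is given a modulus of continuity that is positive at the origin, and one rules out a first time at which a shrinking modulus is lost. We change three things.

First, we compare two different level sets of $U$. This makes fattening irrelevant, so no separate smooth case is needed. Second, we only halve the value of the modulus at the origin in each step, at a small cost in slope and in radius, and then iterate. This scheme, and the thickening of a cone of translations by balls, are modeled on Caffarelli's proof that flat free boundaries are Lipschitz \cite{Caf}. The concave profile and the localization are in the style of Ishii and Lions \cite{IL}.

Third, we estimate the curvature differently. At a contact point, the difference of the two velocities is the integral of $K$ over the gap between two translated sets. Estimating that integral along vertical lines loses a power of $L$ in every horizontal direction. We show instead that certain closed polygonal paths must have a vertex in the gap, and we average over random paths. This is a form of the path argument for Poincar\'e inequalities. Near-invariance under translations is used in a related way in \cite{CSeV}.

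Section 2 states the one-step improvement and Section 3 sets up its proof by contradiction. Section 4 contains the curvature estimates, and Section 5 completes the proof of Theorem \ref{t:main}. Section 6 proves Theorems \ref{t:lower} and \ref{t:helicoid}. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $d$.

\section{Moduli of Continuity for Pairs of Level Sets}

\begin{definition}
A \emph{pair} consists of the sets $F_t=\{U(t,\cdot)\leq\gamma_1\}$ and $G_t=\{U(t,\cdot)\geq\gamma_2\}$, where $\gamma_1<\gamma_2$ and $U$ solves the level set equation with bounded Lipschitz initial data. The pair \emph{has modulus $h+Lr$ in $\Omega$ at time $t$} if
\[
x_d-y_d\leq h+L|x-y|\qquad\text{for all }X\in F_t\cap\Omega,\ Y\in G_t\cap\Omega .
\]
\end{definition}

The sets $F$ and $G$ are disjoint closed subsolutions. The class of pairs is invariant under scaling and forward shifts in time. Comparison with shrinking balls (see the appendix) gives $C_1=C_1(d,s)$ such that for $0\leq t'<t$,
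\begin{equation}\label{e:ball}
\dist(X,F_{t'})\leq C_1(t-t')^{1/(1+s)}\quad\text{for all }X\in F_t,\qquad\text{and likewise for }G.
\end{equation}

The main step is the following.

\begin{proposition}\label{p:step}
There are constants $C_0(d)$, $C_2(d,s)$ and $k(d,s)$ with the following property. Given $L\geq0$ and $\lambda\geq3$, set
\[
\Lambda=1+L,\qquad \ell=\lambda\sqrt{1-s},\qquad \theta=C_0(\Lambda+\ell^{1+s}),
\]
\[
\tau=\frac\theta\sigma,\qquad L'=L+\frac{3\Lambda}{\lambda},\qquad N=C_2(\Lambda\lambda)^k.
\]
If a pair has modulus $1+Lr$ in $B_\rho$ at time $0$, where $N<\rho\leq\infty$, then it has modulus $\frac12+L'r$ in $B_{\rho-N}$ at time $\tau$.
\end{proposition}

The proof uses a parameter $\delta>0$. The phrase \emph{for $\delta$ small} will always refer to a condition that holds once $\delta\leq c'(\Lambda\lambda)^{-k'}$, where $c'$ and $k'$ depend only on $d$, $s$ and $C_0$. Finitely many such conditions occur, and we take $\delta$ of this form satisfying all of them. Put
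\[
a=\frac1{32\Lambda},\qquad \mu=C_1\tau^{1/(1+s)},\qquad M=1+2\Lambda\mu,\qquad \Omega=B_{\rho-\mu},
\]
and choose $C_2$ and $k$ so that $N\geq\mu+4M/\delta$.

Fix $Y_*\in B_{\rho-N}$ and let $\psi(Y)=\delta\sqrt{1+|Y-Y_*|^2}$. Define
\begin{align*}
h(t,Y)&=2-\frac{7t}{4\tau}+\Big(1+\frac t\tau\Big)\psi(Y),\\
\omega(t,q)&=Lq+\Big(1+\frac t\tau\Big)\frac{\Lambda q}{\lambda}+1-e^{-\Lambda q/\lambda},\\
\Gamma(t,Y)&=\{(p,p_d)\in\R^d:\ p_d\geq h(t,Y)+\omega(t,|p|)\}.
\end{align*}
For $0\leq t\leq\tau$, the function $\omega(t,\cdot)$ is concave on $[0,\infty)$ and vanishes at $0$, and
\begin{equation}\label{e:basic}
L\leq\partial_q\omega\leq L',\qquad 1+L'\leq2\Lambda,\qquad h\geq\tfrac14+\psi,\qquad |\nabla_Yh|\leq2\delta .
\end{equation}
The map $Z\mapsto z_d-\omega(t,|z|)$ is $2\Lambda$-Lipschitz and $2\Lambda a=\frac1{16}$. Hence
\begin{equation}\label{e:near}
\dist(Z,\Gamma(t,Y))\leq a\quad\Longrightarrow\quad z_d\geq h(t,Y)+\omega(t,|z|)-\tfrac1{16}.
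\end{equation}
We will prove that
\begin{equation}\label{e:goal}
\dist(X-Y,\Gamma(t,Y))>a\qquad\text{for all }t\in[0,\tau],\ X\in F_t\cap\Omega,\ Y\in G_t\cap\Omega.
\end{equation}
This implies Proposition \ref{p:step}. Indeed, if $Y_*\in G_\tau$ and $X\in F_\tau\cap\Omega$, then $X-Y_*\notin\Gamma(\tau,Y_*)$. We have $h(\tau,Y_*)=\frac14+2\delta\leq\frac12$ and $\omega(\tau,q)\leq L'q$, and $Y_*\in B_{\rho-N}$ was arbitrary.

\section{Breakthrough Argument}

In this section and the next we assume that \eqref{e:goal} fails.

\begin{lemma}\label{l:contact}
For $\delta$ small there are $t_0\in(0,\tau]$, $X_0\in F_{t_0}$ and $Y_0\in G_{t_0}$, with $B_{1/\delta}(X_0)\cup B_{1/\delta}(Y_0)\subseteq\Omega$, such that
\begin{equation}\label{e:weak}
\dist(X-Y,\Gamma(t,Y))\geq a\qquad\text{for all }t\in[0,t_0],\ X\in F_t\cap\Omega,\ Y\in G_t\cap\Omega,
\end{equation}
with equality at $(t_0,X_0,Y_0)$.
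\end{lemma}

\begin{proof}
Let $(t,X,Y)$ violate \eqref{e:goal}, and put $Z=X-Y$. By \eqref{e:near} and the initial modulus, $t\neq0$. By \eqref{e:ball}, $X$ and $Y$ lie within distance $\mu$ of points of $F_0\cap B_\rho$ and $G_0\cap B_\rho$. Hence $z_d\leq M+L|z|$. Comparing this with \eqref{e:near} gives $z_d>0$ and
\[
\psi(Y)+\frac{\Lambda|z|}{\lambda}\leq M .
\]
Therefore $|Y-Y_*|\leq M/\delta$, and $|Z|\leq M+\Lambda|z|\leq(1+\lambda)M\leq M/\delta$ for $\delta$ small. So $X,Y\in\overline B_{2M/\delta}(Y_*)$, while $B_{4M/\delta}(Y_*)\subseteq\Omega$.

The violating triples thus form a compact set. Take one, $(t_0,X_0,Y_0)$, with least time. Then \eqref{e:weak} holds for $t<t_0$. By \eqref{e:ball}, points of $F_{t_0}$ and $G_{t_0}$ are limits of points of $F_t$ and $G_t$ as $t\uparrow t_0$. So \eqref{e:weak} also holds at $t_0$.
\end{proof}

From now on let $Z=X_0-Y_0$, $h_0=h(t_0,Y_0)$, $\Gamma_0=\Gamma(t_0,Y_0)$ and $\omega(q)=\omega(t_0,q)$. Let
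\[
\Pi=(p,\,h_0+\omega(|p|))=Z+a\nu,\qquad |\nu|=1,
\]
be a point of $\Gamma_0$ nearest to $Z$. The vector $\nu$ has nonnegative inner product with every direction pointing into $\Gamma_0$ at $\Pi$. In particular this holds for every $(w,L'|w|)$ and for $e_d$, so the horizontal part of $\nu$ has length at most $L'\nu_d$. If $p\neq0$, then $\nu$ is the normal to $\partial\Gamma_0$, and $\nu_d=(1+\omega'(|p|)^2)^{-1/2}$. By \eqref{e:basic},
\begin{equation}\label{e:nu}
\nu_d\geq\frac1{2\Lambda}\ \text{ always},\qquad \nu_d\leq\frac2\Lambda\ \text{ if }p\neq0 .
\end{equation}

Translate both contact points to the origin, and set
\[
A^-=F_{t_0}-X_0,\qquad A^+=G_{t_0}-Y_0,\qquad D=\R^d\setminus(A^-\cup A^+),\qquad \mathcal I=\int_{D\setminus B_\delta}K(P)\,dP .
\]
Call a vector $W$ \emph{excluded in $B_r$} if it is not of the form $P-Q$ with $P\in A^-\cap B_r$ and $Q\in A^+\cap B_r$. Since $F_{t_0}\cap G_{t_0}=\emptyset$, the vector $-Z$ is excluded in every ball.

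For $|Q|<r$ we have $\Gamma(t_0,Y_0+Q)\supseteq\Gamma_0+2\delta re_d$. So for $r\leq1/\delta$, \eqref{e:weak} gives
\begin{equation}\label{e:excl}
\dist(Z+W,\ \Gamma_0+2\delta re_d)<a\quad\Longrightarrow\quad W\text{ is excluded in }B_r .
\end{equation}
As $|Z-\Pi|=a$, this applies in particular when $\Pi+W$ is an interior point of $\Gamma_0+2\delta re_d$.

\begin{lemma}\label{l:upper}
For $\delta$ small,
\[
\psi(Y_0)+\frac{\Lambda|p|}{\lambda}\leq2\qquad\text{and}\qquad \mathcal I\leq\frac{\nu_d}{\theta}.
\]
\end{lemma}

\begin{proof}
Keeping $p$ fixed, let
\[
\Phi(t,X,Y)=\big|X-Y-\big(p,\ h(t,Y)+\omega(t,|p|)\big)\big| .
\]
By \eqref{e:weak}, $\Phi\geq a=\Phi(t_0,X_0,Y_0)$ whenever $t\leq t_0$, $X\in F_t\cap\Omega$ and $Y\in G_t\cap\Omega$. For $\delta$ small, $t$ near $t_0$ and $|X-X_0|,|Y-Y_0|\leq2\delta$, we have $\Phi\geq a/2$. There $\Phi$ is smooth, with spatial Hessian bounded by $C\Lambda$. At the contact point,
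\[
\nabla_X\Phi=-\nu,\qquad |\nabla_Y\Phi-\nu|\leq2\delta,\qquad \partial_t\Phi=\frac{\nu_d}{\tau}\Big(\psi(Y_0)+\frac{\Lambda|p|}{\lambda}-\frac74\Big).
\]
Apply Lemma \ref{l:double} with $\epsilon=\delta$. Replacing $|\nabla_Y\Phi|$ by $1$ costs at most $2\delta\int_{|P|>\delta}K=C\delta^{1-s}/s$. Also $\1^\pm_{A^-}+\1^\pm_{A^+}=2\cdot\1_{A^-\cap A^+}-2\cdot\1_D$. Hence
\begin{equation}\label{e:visc}
\frac{\nu_d}{\theta}\Big(\psi(Y_0)+\frac{\Lambda|p|}{\lambda}-\frac74\Big)+2\mathcal I\leq2\int_{(A^-\cap A^+)\setminus B_\delta}K\,dP+C(d,s)\Lambda\delta^{1-s}.
\end{equation}

Let $r\leq1/\delta$. By \eqref{e:excl}, $\zeta e_d$ is excluded in $B_r$ for every $\zeta>2\delta r$. So each vertical line meets $A^-\cap A^+\cap B_r$ in a set of diameter at most $2\delta r$, and
\[
|A^-\cap A^+\cap B_r|\leq C\delta r^d .
\]
Sum this over dyadic annuli between the radii $\delta$ and $1/\delta$, and use $\int_{|P|>1/\delta}K=C\delta^s/s$. The integral in \eqref{e:visc} is then at most $C(d,s)(\delta^{1-s}+\delta^s)$.

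For $\delta$ small, the right side of \eqref{e:visc} is therefore at most $1/(8\Lambda\theta)$, which is at most $\nu_d/(4\theta)$ by \eqref{e:nu}. Both claims follow.
\end{proof}

\section{Curvature Estimates}

We now bound $\mathcal I$ from below. The next lemma uses only that $A^-$ and $A^+$ are measurable sets containing the origin.

\begin{lemma}\label{l:chain}
Let $0<b,v\leq r$ and $|S|\leq r$. Suppose that every vector in
\[
B_{b/2}(b\nu)\ \cup\ B_v(S)\ \cup\ \{-S\}
\]
is excluded in $B_{4r}$. If $\delta\leq c\min\{b,v\}$, then $D_r:=(D\cap B_{4r})\setminus B_\delta$ satisfies
\[
\frac1b\int_{D_r}|P|^{1-d}\,dP+\frac{|D_r|}{v\,r^{d-1}}\geq c .
\]
\end{lemma}

\begin{proof}
Let $0=P_0,P_1,\dots,P_n=0$ be points of $B_{4r}$ such that every $P_i-P_{i+1}$ is excluded in $B_{4r}$. We claim that one of $P_1,\dots,P_{n-1}$ lies in $D$. Indeed, $P_i\in A^-$ implies $P_{i+1}\notin A^+$, so $P_{i+1}\in A^-\cup D$. Starting from $P_0\in A^-$, a path that avoids $D$ would give $P_n\notin A^+$, which is false.

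We apply this to a random path. Let $J=\lceil r/b\rceil$ and $m=\lceil6r/v\rceil$, so that $r\leq Jb\leq2r$ and $m\leq7r/v$. Let $W_1,W_2$ be independent and uniformly distributed in $B_{b/2}(b\nu)$, and set
\[
Q_i=-\Big(1-\frac im\Big)JW_1+\frac im\,JW_2,\qquad 0\leq i\leq m .
\]
Then $|Q_i|<3r$ and $|Q_{i+1}-Q_i|<6r/m\leq v$. Consider the path
\[
0,\ -W_1,\ \dots,\ -JW_1=Q_0,\ Q_0+S,\ Q_1,\ Q_1+S,\ \dots,\ Q_m=JW_2,\ (J-1)W_2,\ \dots,\ W_2,\ 0 .
\]
It stays in $B_{4r}$. Each difference $P_i-P_{i+1}$ is $W_1$, $W_2$, $-S$, or an element of $B_v(S)$. So the expected number of intermediate vertices in $D$ is at least $1$.

The vertices $-jW_1$ and $jW_2$ are uniform on balls of radius $jb/2$, on which $jb/2<|P|<3jb/2$. Their densities at $P$ are at most $C|P|^{-d}$, and vanish unless $j<2|P|/b$. These densities therefore sum to at most $Cb^{-1}|P|^{1-d}$.

Each $Q_i$ is a sum of two independent vectors, one of which is uniform on a ball of radius at least $Jb/4\geq r/4$. So $Q_i$ and $Q_i+S$ have densities at most $Cr^{-d}$, and these sum to at most $C/(vr^{d-1})$. Altogether,
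\[
1\leq C\int_{D\cap B_{4r}}\Big(\frac{|P|^{1-d}}{b}+\frac1{v\,r^{d-1}}\Big)dP .
\]
The ball $B_\delta$ contributes at most $C\delta/\min\{b,v\}\leq\frac12$ to the right side.
\end{proof}

On $B_{4r}$ we have $|P|^{1-d}\leq Cr^{1+s}K(P)$ and $1\leq Cr^{d+s}K(P)$. So under the hypotheses of Lemma \ref{l:chain},
\begin{equation}\label{e:chain}
\frac{r^{1+s}}{b}\,\mathcal I+\frac{|D_r|}{v\,r^{d-1}}\geq c,\qquad\text{and moreover}\qquad |D_r|\leq Cr^{d+s}\mathcal I .
\end{equation}

\begin{lemma}\label{l:lowerI}
For $\delta$ small, $\mathcal I\geq ca/(1+\ell^{1+s})$. If $p=0$, then $\mathcal I\geq ca$. The constant $c$ depends only on $d$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:upper}, $h_0\leq6$ and $\Lambda|p|\leq2\lambda$. We use Lemma \ref{l:chain} with radii $r$ between $2^{-1/(1-s)}\ell$ and $5\lambda$, and with $b=\min\{a,r\}$. The numbers $b$ and $v$ below are at least $c(d,s)(\Lambda\lambda)^{-2}$. So for $\delta$ small we have $4r\leq1/\delta$ and $\delta\leq c\min\{b,v\}$, as well as the other bounds on $\delta$ that appear below.

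If $W\in B_{b/2}(b\nu)$, then $|Z+W-\Pi|=|W-a\nu|<a-b/2$. By \eqref{e:excl}, $W$ is excluded in $B_{4r}$ as soon as $8\delta r\leq b/2$. It remains to choose $S$ and $v$.

\medskip
\emph{Case 1: $\Lambda|p|\leq\ell$.} Take
\[
S=Z,\qquad v=a,\qquad r=7+2\Lambda|p| .
\]
Then $b=a$, and $|Z|\leq a+h_0+(1+L')|p|\leq r$. We already know that $-Z$ is excluded. By \eqref{e:near}, the concavity bound $\omega(2q)\leq2\omega(q)$, and $h_0\geq\frac14$,
\[
2z_d\geq2h_0+2\omega(|z|)-\tfrac18\geq h_0+\omega(|2z|)+\tfrac18 .
\]
Hence $B_a(2Z)\subseteq\Gamma_0+\frac1{16}e_d$. By \eqref{e:excl}, every vector of $B_a(Z)$ is excluded in $B_{4r}$ once $8\delta r\leq\frac1{16}$. Now \eqref{e:chain} gives $\mathcal I\geq ca\,r^{-1-s}$, which proves both claims in this case.

\medskip
\emph{Case 2: $\Lambda|p|>\ell$.} Here we use the concavity of $\omega$ at many scales. Let $r$ be one of the radii
\[
r_j=2^{-j}\ell,\qquad 0\leq j\leq\frac1{1-s},
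\]
and take
\[
\xi=\frac r{2\Lambda},\qquad S=\xi\Big(\frac p{|p|},\ \omega'(|p|)\Big),\qquad v=\frac a{25}\Big(\frac r\lambda\Big)^2 .
\]
Then $|S|\leq r$, $v\leq r$ and $\xi\leq|p|/2$. The interval $[|p|-\xi,|p|+\xi]$ lies in $(0,3\lambda/\Lambda]$, where $\omega''\leq-e^{-3}(\Lambda/\lambda)^2$. The vector $S$ is tangent to $\partial\Gamma_0$ at $\Pi$. So both points $\Pi\pm S$ lie above $\partial\Gamma_0$ by a height of at least
\[
\frac{e^{-3}}2\Big(\frac{\Lambda\xi}{\lambda}\Big)^2>\frac1{200}\Big(\frac r\lambda\Big)^2 .
\]
Since $2\Lambda v=\frac1{400}(r/\lambda)^2$, the balls $B_v(\Pi\pm S)$ lie in the interior of $\Gamma_0+8\delta re_d$ once $8\delta r\leq\frac1{400}(r/\lambda)^2$. Thus $B_v(S)$ and $B_v(-S)$ consist of vectors excluded in $B_{4r}$, and \eqref{e:chain} applies.

Suppose that for some $j$ the first term in \eqref{e:chain} is at least $c/2$. Then $\mathcal I\geq cb\,r^{-1-s}$. This is at least $ca\ell^{-1-s}$ if $b=a$, and at least $cr^{-s}\geq ca$ if $b=r\leq a$. Either bound suffices.

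Otherwise $|D_{r_j}|\geq ca\lambda^{-2}r_j^{d+1}$ for every $j$. Summing a geometric series gives
\[
\sum_j(4r_j)^{-d-s}\1_{B_{4r_j}}\leq2K .
\]
There are at least $\frac1{1-s}$ indices $j$, and $r_j^{1-s}\geq\frac12\ell^{1-s}$ for each of them. Therefore
\[
\mathcal I\geq c\sum_jr_j^{-d-s}|D_{r_j}|\geq\frac{ca}{\lambda^2}\sum_jr_j^{1-s}\geq\frac{ca\,\ell^{1-s}}{\lambda^2(1-s)}=ca\,\ell^{-1-s}.\qedhere
\]
\end{proof}

\section{Completion of the Breakthrough Argument and Iteration}

\begin{proof}[Proof of Proposition \ref{p:step}]
Suppose that \eqref{e:goal} fails, and combine Lemmas \ref{l:upper} and \ref{l:lowerI}. If $p=0$, then
\[
\frac c\Lambda\leq\mathcal I\leq\frac1\theta\leq\frac1{C_0\Lambda}.
\]
If $p\neq0$, then by \eqref{e:nu},
\[
\frac{c}{\Lambda(1+\ell^{1+s})}\leq\mathcal I\leq\frac2{\Lambda\theta}\leq\frac{2}{C_0\Lambda(1+\ell^{1+s})}.
\]
The constant $c$ does not depend on $C_0$ or $\delta$. So both cases are impossible when $C_0=C_0(d)$ is large.
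\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $\Lambda=1+L$, and define for $j\geq0$
\[
\lambda_j=\frac{12(j+1)^2\Lambda}{\eta},\qquad L_0=L,\qquad L_{j+1}=L_j+\frac{3(1+L_j)}{\lambda_j}.
\]
If $1+L_j\leq2\Lambda$, then $L_{j+1}-L_j\leq\eta/(2(j+1)^2)$. By induction, $L_j\leq L+\eta$ and $1+L_j\leq2\Lambda$ for all $j$.

Let $\tau_j$ and $N_j$ be the time and the radius that Proposition \ref{p:step} assigns to $(L_j,\lambda_j)$, and put
\[
t_*=\sum_{j\geq0}2^{-j(1+s)}\tau_j,\qquad N_*=\sum_{j\geq0}2^{-j}N_j .
\]
The numbers $N_j$ grow polynomially in $j$, so $N_*<\infty$. Since $(1-s)^{(1+s)/2}\leq2(1-s)$,
\[
t_*\leq\frac C{s(1-s)}\sum_{j\geq0}2^{-j}\big(\Lambda+(1-s)\lambda_j^{1+s}\big)\leq T
\]
for a suitable $C(d)$ in \eqref{e:T}. Both $t_*$ and $N_*$ depend only on $d,s,L,\eta$. Set $c_*=t_*(2N_*)^{-1-s}$.

Now let $t$ be as in the theorem. Hypothesis \eqref{e:hyp} remains true when $R$ is increased to $(t/t_*)^{1/(1+s)}$. After rescaling, we may therefore assume that $R=1$, $t=t_*$ and $\rho\geq2N_*$.

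For $\gamma<0$, consider the pair $F=\{U\leq\gamma\}$, $G=\{U\geq0\}$. By \eqref{e:hyp} it has modulus $1+Lr$ in $B_\rho$ at time $0$. Apply Proposition \ref{p:step} successively at the scales $2^{-j}$. At time $\sum_{i<j}2^{-i(1+s)}\tau_i$, the pair has modulus $2^{-j}+L_jr$ in $B_{\rho/2}$. These times increase to $t_*$, so by \eqref{e:ball} the pair has modulus $(L+\eta)r$ in $B_{\rho/2}$ at time $t_*$. Letting $\gamma\uparrow0$ gives
\begin{equation}\label{e:final}
x_d-y_d\leq(L+\eta)|x-y|\qquad\text{for all }X\in E_t\cap B_{\rho/2},\ Y\in B_{\rho/2}\setminus E_t .
\end{equation}

If one of these two sets is empty, then $\rho<\infty$ by comparison with large balls, and a constant function $u$ will do. Otherwise let
\[
u(x)=\inf\{y_d+(L+\eta)|x-y|:\ Y\in B_{\rho/2}\setminus E_t\}.
\]
By \eqref{e:final}, $u$ is finite, and so it is $(L+\eta)$-Lipschitz. Points of $B_{\rho/2}\setminus E_t$ satisfy $y_d\geq u(y)$. Points of $E_t\cap B_{\rho/2}$ satisfy $x_d\leq u(x)$, and the inequality is strict because $E_t$ is open. \qed

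\begin{proof}[Proof of Corollary \ref{c:main}]
For 1), take $\eta=C(1+L)R(st)^{-1/(1+s)}$ with $C$ large. The assumption on $t$, with a larger constant, gives $\eta\leq1+L$ and $t\geq TR^{1+s}$. For 2), we may assume $\eta\leq1$. Take $\rho=\max\{2M,c_*^{-1/(1+s)}\}\,t^{1/(1+s)}$, so that $TR^{1+s}=o(t)$.
\end{proof}

\section{Lower Bounds on the Waiting Time}

All comparisons in this section use (V2) and (V3) from the appendix.

\subsection{Proof of Theorem \ref{t:lower}}

The first bound comes from the slab example mentioned in \cite{Cam}. For $|w|\leq1$ let
\[
O_w=\{x_d<-4+w\}\cup\{-w<x_d<4+w\}.
\]
The set $E_0=O_0$ satisfies \eqref{e:hyp} with $u_0=0$ and $R=8$. At each $X\in\partial O_w$, the even part of $P\mapsto\1^\pm_{O_w}(X+P)$ vanishes a.e.\ outside $\{2\leq|P_d|\leq10\}$. Hence $|H_s(X,O_w)|\leq C\sigma$.

The families $O_{\pm(1/2+C\sigma t)}$ are therefore barriers, and $O_{-1}\subseteq E_t\subseteq O_1$ for $t\leq c/\sigma$. For these times $E_t$ contains $2e_d$ but not $-2e_d$, so it is not a subgraph. This proves $\Tg\geq c/\sigma$.

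If $\eta>(1+L)/10$, the second bound follows from the first. Otherwise let $\Lambda_0=\sqrt{1+L^2}$ and $b=5\eta/\Lambda_0^2$, so that $b\leq1/(1+L)$. Rotate coordinates by
\[
\xi=\frac{x_1+Lx_d}{\Lambda_0},\qquad \zeta=\frac{x_d-Lx_1}{\Lambda_0},
\]
and let $E_0=\{\zeta<b\sin\xi\}$. This set satisfies \eqref{e:hyp} with $u_0=Lx_1$ and $R=2b\Lambda_0=10\eta/\Lambda_0$.

For the subgraph of a smooth function $f$, integrating in the last variable and pairing $z$ with $-z$ gives
\[
|H_s|\leq\sigma\int_{\R^{d-1}}\frac{|f(x+z)+f(x-z)-2f(x)|}{|z|^{d+s}}\,dz .
\]
For $f=b\sin\xi$ the right side is at most $C\sigma b/(1-s)=Csb$. So the graphs $\zeta=b\sin\xi\pm(b/4+Csbt)$ are barriers, and at time $t=c/s$,
\[
\{\zeta<b\sin\xi-b/2\}\subseteq E_t\subseteq\{\zeta<b\sin\xi+b/2\}.
\]
Let $X$ and $Y$ have $(\xi,\zeta)=(\frac\pi2,\frac b4)$ and $(-\frac\pi2,-\frac b2)$ respectively, with all other coordinates zero. Then $X\in E_t$, $Y\notin E_t$ and $0<x_1-y_1\leq\pi/\Lambda_0$. Moreover
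\[
\frac{x_d-y_d}{x_1-y_1}=L+\frac{3b\Lambda_0/4}{x_1-y_1}\geq L+\frac{15}{4\pi}\eta>L+\eta .
\]
So $E_t$ is not an $(L+\eta)$-Lipschitz subgraph, and $\TL\geq(c/s)R^{-1-s}$. This is the second bound. \qed

\subsection{Proof of Theorem \ref{t:helicoid}}

We perturb a vertical cylinder over an unstable stationary surface. The fastest growing mode is concentrated near a set of codimension two. Such a mode spreads in the vertical direction more slowly than scaling predicts, so an overhang survives for a long time.

It is enough to treat $d=4$, since taking products with $\R^{d-4}$ multiplies $H_s$ by a constant. Write points of $\R^4$ as $(x,z)$ with $x\in\R^3$. Let
\[
\Sigma=\{(\xi\cos\vartheta,\ \xi\sin\vartheta,\ \vartheta):\ \xi,\vartheta\in\R\}
\]
be the helicoid. It has zero fractional mean curvature for every $s$ \cite{CDP}, and hence so does $\Sigma\times\R$. Let $\sd$ be the signed distance to $\Sigma$, and let $\nu=\nabla\sd$ on $\Sigma$.

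We use the following elementary facts. The function $\sd$ is bounded. In a tubular neighborhood of fixed width it is smooth, with bounded derivatives of all orders. In particular $\mathcal H^2(\Sigma\cap B_r(x))\leq Cr^3$ for $r\geq1$. The second fundamental form satisfies $|A|^2=2(1+\xi^2)^{-2}$. Call a function on $\Sigma$ \emph{invariant} if it depends only on $\xi$, and let $dm=\sqrt{1+\xi^2}\,d\xi$. For invariant $\phi\geq0$,
\begin{equation}\label{e:slice}
\int_{\Sigma\cap B_r(x)}\phi\,d\mathcal H^2\leq2r\int_\R\phi\,dm .
\end{equation}

Let $f\in C_b^\infty(\Sigma\times\R)$, extended to be constant along normals. At the boundary point of $\{\sd<\epsilon f\}$ that lies over $X\in\Sigma\times\R$,
\begin{equation}\label{e:lin}
\begin{split}
-H_s&=\epsilon\,\mathcal Jf(X)+O(\epsilon^2),\\
\mathcal Jf(X)&=2\sigma\,P.V.\int_{\Sigma\times\R}\big(f(Y)-\nu(X)\cdot\nu(Y)f(X)\big)K(X-Y)\,d\mathcal H^3(Y).
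\end{split}
\end{equation}
Here $\mathcal J$ is the fractional Jacobi operator computed in \cite{DPW}.

The error in \eqref{e:lin} is uniform in $X$ and over bounded families of $f$. To see this, extend $f\nu$ to a field $\Xi\in C_b^\infty(\R^4;\R^4)$ and change variables by $\mathrm{id}+\epsilon\Xi$. This expresses $-H_s$ as the integral of $\sigma\1^\pm_{\{\sd<0\}}(X+P)$ against a kernel $K_\epsilon(P)$. The kernel $\partial_\epsilon^2K_\epsilon$ is $O(K)$, and its odd part is $O(|P|K)$. The even part of $\1^\pm_{\{\sd<0\}}(X+P)$ is supported in $\{|P\cdot\nu|\leq C|P|^2\}$. So the second derivative of $H_s$ in $\epsilon$ is uniformly bounded.

On functions independent of $z$, the operator $\mathcal J$ reduces to
\[
J\phi(x)=\kappa\,P.V.\int_\Sigma\frac{\phi(y)-\phi(x)}{|x-y|^{3+s}}\,d\mathcal H^2(y)+q(x)\phi(x),\qquad
q(x)=\kappa\int_\Sigma\frac{1-\nu(x)\cdot\nu(y)}{|x-y|^{3+s}}\,d\mathcal H^2(y),
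\]
where $\kappa=2\sigma\int_\R(1+z^2)^{-(4+s)/2}dz$. The function $q$ is invariant and belongs to $C_b^\infty(\Sigma)$.

\begin{lemma}\label{l:eigen}
For $s$ close to $1$ there are a number $\mu>q_\infty:=\limsup_{|\xi|\to\infty}q$ and a positive invariant function $\varphi\in C_b^\infty(\Sigma)$ such that $J\varphi=\mu\varphi$ and
\begin{equation}\label{e:mass}
\sup_{x\in\Sigma}\int_{\Sigma\cap B_r(x)}\varphi\,d\mathcal H^2=o(r^2)\qquad\text{as }r\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
The contribution of $|x-y|<1$ to $q$ tends to zero as $|\xi|\to\infty$, because the curvature does. By the area bound, the rest is at most $C\kappa/s$. So $q_\infty\leq C(1-s)$.

Let $\mu$ be the supremum of $\int\phi\,J\phi\,dm\big/\!\int\phi^2dm$ over nonzero smooth invariant $\phi$ with compact support in $\xi$. As $s\to1$, $J\phi$ converges uniformly to $c_0(\Delta_\Sigma\phi+|A|^2\phi)$ for some $c_0>0$, by Taylor expansion; see \cite{DPW}. Substituting $\xi=\sinh w$ gives
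\[
\int\phi\,(\Delta_\Sigma\phi+|A|^2\phi)\,dm=\int_\R\Big(\frac{2\phi^2}{\cosh^2w}-\phi_w^2\Big)dw .
\]
This is positive when $\phi$ is a slowly varying cutoff in $w$. Hence $\mu\geq c>q_\infty$ for $s$ close to $1$.

Fix $q_1\in(q_\infty,\mu)$. The nonnegative form $\int\phi\,(\mu-J)\phi\,dm$ equals
\[
\mathcal E(\phi)+\int\big(\mu-\min\{q,q_1\}\big)\phi^2dm-\int(q-q_1)_+\phi^2dm ,
\]
where
\[
\mathcal E(\phi)=\frac\kappa2\int_\R\int_\Sigma\frac{(\phi(x)-\phi(y))^2}{|x-y|^{3+s}}\,d\mathcal H^2(y)\,dm .
\]
The first two terms define a Hilbert norm that controls $H^{(1+s)/2}_{loc}$. The last term is weakly continuous in this norm, since $(q-q_1)_+$ has compact support in $\xi$. Along a normalized maximizing sequence, the last integral is at least $\mu-q_1-o(1)$. So a weak limit $\varphi$ is a nonzero maximizer in $L^2(dm)$. Replacing it by $|\varphi|$, we get a nonnegative weak solution of $J\varphi=\mu\varphi$.

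Locally, $J$ is an elliptic pseudodifferential operator of order $1+s$ plus a smoothing tail, with bounds that are uniform on $\Sigma$. By \eqref{e:slice}, $\int_{\Sigma\cap B_r(x)}\varphi^2\leq Cr$, which controls both the local norm and the tail. Interior elliptic regularity gives $\varphi\in C_b^\infty(\Sigma)$. At a zero of $\varphi$ we would have $J\varphi>0$, so $\varphi>0$.

Finally, split the integral in \eqref{e:mass} at $|\xi|=n$. By \eqref{e:slice}, the area bound and Cauchy--Schwarz, for $r\geq1$ it is at most
\[
C_nr+Cr^2\Big(\int_{|\xi|>n}\varphi^2dm\Big)^{1/2}.
\]
Since $n$ is arbitrary, \eqref{e:mass} follows.
\end{proof}

Fix such an $s$; constants may now depend on it. Choose $g\in C^\infty(\R;[0,1])$ with
\[
g=1\text{ on }(-\infty,0],\qquad g(\tfrac13)=0,\qquad g(\tfrac23)=1,\qquad g=0\text{ on }[1,\infty),
\]
and let $g_R(z)=g(z/R)$. Then $\mathcal J(\varphi g_R)=\mu\varphi g_R+e_R$, where
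\[
e_R(x,z)=\sigma\int_\Sigma\varphi(y)\int_\R\frac{g_R(z+\zeta)+g_R(z-\zeta)-2g_R(z)}{(|x-y|^2+\zeta^2)^{(4+s)/2}}\,d\zeta\,d\mathcal H^2(y).
\]
The numerator is at most $C\min\{\zeta^2/R^2,1\}$ in absolute value. So the inner integral is bounded by
\[
C\min\{R^{-2}|x-y|^{-1-s},\ |x-y|^{-3-s}\}.
\]
Summing over dyadic annuli and using \eqref{e:mass} gives
\[
\sup|e_R|=o(R^{-1-s})\qquad\text{as }R\to\infty .
\]

Since $\mu>q_\infty$ and $\varphi>0$, there are $c_3,C_3>0$ with $\mu-q+C_3\varphi\geq c_3$ on $\Sigma$. Define
\[
\beta=\frac{\sup|e_R|+R^{-2}}{c_3}=o(R^{-1-s}),\qquad f^\pm=e^{\mu t}\big(\varphi g_R\pm\beta(1+C_3t\varphi)\big).
\]
Using $\mathcal J1=q$ and $\mu>0$, we find
\begin{equation}\label{e:strict}
\pm(\partial_t-\mathcal J)f^\pm=e^{\mu t}\big(\beta(\mu-q+C_3\varphi)\mp e_R\big)\geq R^{-2}.
\end{equation}

Let $T>0$ be arbitrary, put $t_1=TR^{1+s}$, and fix $x_0\in\Sigma$. Choose $R$ so large that $\beta(1+C_3t_1\varphi(x_0))<\varphi(x_0)/2$. With $\alpha=\frac12e^{\mu t_1}\varphi(x_0)$, we then have
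\begin{equation}\label{e:order}
f^+(t_1,x_0,R/3)<\alpha<f^-(t_1,x_0,2R/3).
\end{equation}
Next choose $\epsilon$ small. The normal velocity of $\{\sd<\epsilon f^\pm\}$ is $\epsilon\partial_tf^\pm+O(\epsilon^2)$. By \eqref{e:lin} and \eqref{e:strict}, the closed sets $\{\sd\leq\epsilon f^-\}$ and $\{\sd\geq\epsilon f^+\}$ are subsolutions on $[0,t_1]$.

Extend $\varphi$ to a bounded nonnegative Lipschitz function on $\R^3$ that is constant along normals near $\Sigma$. Let $U$ solve the level set equation with data
\[
U_0(x,z)=\sd(x)-\epsilon\varphi(x)g_R(z).
\]
At time $0$ the two subsolutions are $\{U_0\leq-\epsilon\beta\}$ and $\{U_0\geq\epsilon\beta\}$. By comparison, $U<0$ on the first and $U>0$ on the second up to time $t_1$. At $x'=x_0+\epsilon\alpha\nu(x_0)$, \eqref{e:order} gives
\begin{equation}\label{e:overhang}
U(t_1,x',R/3)>0>U(t_1,x',2R/3).
\end{equation}

Finally let $U^n$ be the solution whose data is $U_0+z/n$, truncated at $\pm(1+\sup|U_0|)$. By the stability statement in (V1), \eqref{e:overhang} holds for $U^n$ when $n$ is large. So the flow of
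\[
E_0=\{z<n(\epsilon\varphi g_R-\sd)\}
\]
is not a subgraph at time $TR^{1+s}$. On the other hand, $\1_{\{z\leq0\}}\leq g_R\leq\1_{\{z<R\}}$ implies
\[
\{z<v(x)\}\subseteq E_0\subseteq\{z<v(x)+R\},\qquad v=\max\big\{-n\sd,\ \min\{0,\ n(\epsilon\varphi-\sd)\}\big\}.
\]
Thus $E_0$ satisfies \eqref{e:hyp} with $\rho=\infty$ and the Lipschitz function $u_0=v+R/2$. Hence $\Tg(4,s,L)\geq T$ for all large $L$. \qed

\appendix
\section{Viscosity Solutions}

The level set equation for \eqref{e:flow} is
\[
\partial_tU=-H_s\big(X,\{U(t,\cdot)\geq U(t,X)\}\big)\,|\nabla U| .
\]
Call a closed subset $F$ of space-time a \emph{subsolution} if $\1_F$ is a viscosity subsolution of this equation. We use the following facts from \cite{Imb}; see also \cite{CMP} and the appendix of \cite{Cam}.

\begin{itemize}
\item[(V1)] Bounded Lipschitz data $U_0$ give a unique bounded continuous solution $U$, which is Lipschitz in space. The function $-U$ is also a solution, and $\{U(t,\cdot)<0\}$ depends only on $\{U_0<0\}$. If uniformly bounded, uniformly Lipschitz data converge locally uniformly, then so do the solutions.

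\item[(V2)] The sets $\{U\leq\gamma\}$ and $\{U\geq\gamma\}$ are subsolutions. So is any smooth family of closed sets whose outward normal velocity is at most $-H_s$.

\item[(V3)] Two subsolutions that are initially a positive distance apart remain disjoint.

\item[(V4)] Let $F$ be a subsolution, and let $(t,X)\in F$ with $t>0$. Let $\phi$ be smooth near $\{t\}\times\overline B_\epsilon(X)$, with $\phi\geq\phi(t,X)$ on $F$ near that set and $\nabla\phi(t,X)\neq0$. Then at $(t,X)$,
\[
\frac{\partial_t\phi}{\sigma|\nabla\phi|}\leq P.V.\int_{|P|<\epsilon}\1^\pm_{\{\phi(t,\cdot)\geq\phi(t,X)\}}(X+P)K\,dP+\int_{|P|>\epsilon}\1^\pm_{F_t}(X+P)K\,dP .
\]
\end{itemize}

A ball of radius $r$ shrinks smoothly under \eqref{e:flow} and vanishes at time $c(d,s)r^{1+s}$. Applying (V3) to such a ball gives \eqref{e:ball}.

The last lemma is the usual doubling of variables, written for sets.

\begin{lemma}\label{l:double}
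Let $F$ and $G$ be subsolutions, and let $t_0>0$, $X_0\in F_{t_0}$ and $Y_0\in G_{t_0}$. Let $I$ be a compact interval with $t_0$ in its interior. Let $\Phi(t,X,Y)$ be smooth near $\mathcal N=I\times\overline B_{2\epsilon}(X_0)\times\overline B_{2\epsilon}(Y_0)$, with spatial Hessian bounded by $\Theta$. Suppose that $\Phi\geq\Phi(t_0,X_0,Y_0)$ at all points of $\mathcal N$ with $t\leq t_0$, $X\in F_t$ and $Y\in G_t$. If $\nabla_X\Phi$ and $\nabla_Y\Phi$ are nonzero at $(t_0,X_0,Y_0)$, then at that point
\[
\frac{\partial_t\Phi}{\sigma}\leq|\nabla_X\Phi|\int_{|P|>\epsilon}\1^\pm_{F_{t_0}}(X_0+P)K\,dP+|\nabla_Y\Phi|\int_{|P|>\epsilon}\1^\pm_{G_{t_0}}(Y_0+P)K\,dP+C\Theta\frac{\epsilon^{1-s}}{1-s}.
\]
\end{lemma}

\begin{proof}
We first bound the principal value in (V4) when $|D^2\phi|\leq\Theta$. The superlevel set of $\phi$ agrees with a half-space outside $\{|\nabla\phi\cdot P|\leq\Theta|P|^2\}$. This region occupies a fraction at most $C\Theta r/|\nabla\phi|$ of the sphere of radius $r$. So $|\nabla\phi|$ times the principal value is at most $C\Theta\epsilon^{1-s}/(1-s)$.

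By adding an arbitrarily small multiple of $|t-t_0|^2+|X-X_0|^2+|Y-Y_0|^2$ to $\Phi$, we may assume that the minimum is strict. Let $\chi$ be smooth and nondecreasing, and vanish exactly on $(-\infty,t_0]$. Minimize
\[
\Phi(t,X,Y)+n(t-t')^2+n\chi(t)
\]
over the compact set where $(t,X,Y)\in\mathcal N$, $t'\in I$, $X\in F_t$ and $Y\in G_{t'}$. By strictness, the minimizers $(t_n,t_n',X_n,Y_n)$ converge to $(t_0,t_0,X_0,Y_0)$.

For large $n$, apply (V4) to $F$ in the variables $(t,X)$ and to $G$ in the variables $(t',Y)$, and add the two inequalities. The terms $\pm2n(t_n-t_n')$ cancel, and $n\chi'(t_n)\geq0$ can be dropped from the left side. Since $F$ is closed,
\[
\limsup_{n\to\infty}\1^\pm_{F_{t_n}}(X_n+P)\leq\1^\pm_{F_{t_0}}(X_0+P)\qquad\text{for every }P,
\]
and the same holds for $G$. As $K$ is integrable on $\{|P|>\epsilon\}$, Fatou's lemma gives the claim.
\end{proof}

\begin{thebibliography}{CDNV19}

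\bibitem[AFW22]{AFW} A. Attiogbe, M. M. Fall, and T. Weth. Short time existence and smoothness of the nonlocal mean curvature flow of graphs. arXiv:2205.01248.

\bibitem[Caf89]{Caf} L. Caffarelli. A Harnack inequality approach to the regularity of free boundaries. II. Flat free boundaries are Lipschitz. \emph{Comm. Pure Appl. Math.} 42 (1989).

\bibitem[Cam19]{Cam} S. Cameron. Eventual regularization of fractional mean curvature flow. arXiv:1905.09184.

\bibitem[CDNV19]{CDNV} A. Cesaroni, S. Dipierro, M. Novaga, and E. Valdinoci. Fattening and nonfattening phenomena for planar nonlocal curvature flows. \emph{Math. Ann.} 375 (2019).

\bibitem[CDP15]{CDP} E. Cinti, J. D\'avila, and M. del Pino. Solutions of the fractional Allen--Cahn equation which are invariant under screw motion. arXiv:1509.00786, Theorem 1.3.

\bibitem[CHN24]{CHN} K. Chen, R. Hu, and Q.-H. Nguyen. Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry. arXiv:2407.05313.

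\bibitem[CMP15]{CMP} A. Chambolle, M. Morini, and M. Ponsiglione. Nonlocal curvature flows. \emph{Arch. Ration. Mech. Anal.} 218 (2015).

\bibitem[CN21]{CN} A. Cesaroni and M. Novaga. Fractional mean curvature flow of Lipschitz graphs. arXiv:2103.11346.

\bibitem[CRS10]{CRS} L. Caffarelli, J.-M. Roquejoffre, and O. Savin. Nonlocal minimal surfaces. \emph{Comm. Pure Appl. Math.} 63 (2010).

\bibitem[CS10]{CS} L. Caffarelli and P. Souganidis. Convergence of nonlocal threshold dynamics approximations to front propagation. \emph{Arch. Ration. Mech. Anal.} 195 (2010).

\bibitem[CSV18]{CSiV} E. Cinti, C. Sinestrari, and E. Valdinoci. Neckpinch singularities in fractional mean curvature flows. \emph{Proc. Amer. Math. Soc.} 146 (2018).

\bibitem[CSV19]{CSeV} E. Cinti, J. Serra, and E. Valdinoci. Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces. \emph{J. Differential Geom.} 112 (2019).

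\bibitem[DPW18]{DPW} J. D\'avila, M. del Pino, and J. Wei. Nonlocal $s$-minimal surfaces and Lawson cones. \emph{J. Differential Geom.} 109 (2018); arXiv:1402.4173, Section 1.1 and the appendices.

\bibitem[DSVV26]{DSVV} S. Dipierro, O. Savin, E. Valdinoci, and R. Villa. Regularity theory for non-local almost minimal surfaces via Euler--Lagrange inequalities at small scales. arXiv:2610.38940.

\bibitem[IL90]{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83 (1990).

\bibitem[Imb09]{Imb} C. Imbert. Level set approach for fractional mean curvature flows. \emph{Interfaces Free Bound.} 11 (2009), 153--176.

\bibitem[Kis10]{Kis} A. Kiselev. Regularity and blow up for active scalars. \emph{Math. Model. Nat. Phenom.} 5 (2010).

\bibitem[KNV07]{KNV} A. Kiselev, F. Nazarov, and A. Volberg. Global well-posedness for the critical 2D dissipative quasi-geostrophic equation. \emph{Invent. Math.} 167 (2007).

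\bibitem[Lah15]{Lah} A. Lahiri. Almost graphical hypersurfaces become graphical under mean curvature flow. arXiv:1505.00543.

\bibitem[MW22]{MW} B.-V. Matioc and C. Walker. The nonlocal mean curvature flow of periodic graphs. arXiv:2207.07474.

\bibitem[WW26]{WW} K. Wang and Y. Wang. Improvement of flatness for stationary nonlocal minimal surfaces. arXiv:2612.16649.

\end{thebibliography}

\end{document}
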